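\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\m}{\mathbf}
\newcommand{\ld}{\backslash}
\newcommand{\jn}{\vee}
\newcommand{\mt}{\wedge}
\newcommand{\V}{\mathsf{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gl}{\mathbf{Gl}}
\newcommand{\Qu}{\mathcal{Q}}

\title{Few structural varieties of residuated lattices have the amalgamation property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine all varieties of residuated lattices that are defined by $\{\jn,\cdot,1\}$-equations and have the amalgamation property. They are the ones axiomatized by commutativity together with equations of the forms $x\leq x^n$ and $x\approx x^n$. This also classifies the extensions of the Full Lambek Calculus with exchange by simple structural rules that have Craig or deductive interpolation. In addition, we prove that it is undecidable whether a span of finite residuated lattices has a (finite) amalgam, answering a question of Jipsen and Santschi.
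\end{abstract}

A \emph{residuated lattice} is an algebra $\langle R,\mt,\jn,\cdot,\ld,/,1\rangle$ with a lattice reduct and a monoid reduct in which $ab\leq c$, $b\leq a\ld c$, and $a\leq c/b$ are equivalent. It is \emph{commutative} if it satisfies $xy\approx yx$, \emph{idempotent} if it satisfies $x\approx x^2$, and \emph{integral} if it satisfies $x\leq 1$. We call a variety of residuated lattices \emph{structural} if it is defined, relative to all residuated lattices, by $\{\jn,\cdot,1\}$-equations. These equations correspond to the simple structural rules that can be added to the Full Lambek Calculus FL, such as exchange, left weakening, contraction, mingle, and the knotted rules $x^k\leq x^n$ with $k\geq1$; see \cite{GJ13,GJKO07}.

A \emph{span} is a pair of embeddings $\m A\to\m B$, $\m A\to\m C$, which we usually treat as inclusions. An \emph{amalgam} of it is an algebra $\m D$ with embeddings $\psi_B\colon\m B\to\m D$ and $\psi_C\colon\m C\to\m D$ that agree on $A$. It is a \emph{superamalgam} if $\psi_B(b)\leq\psi_C(c)$ implies $b\leq a\leq c$ for some $a\in A$, and likewise with $\m B$ and $\m C$ interchanged. A variety has the \emph{amalgamation property} (AP) if it contains an amalgam of each of its spans, and the \emph{superamalgamation property} is defined analogously.

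The AP is known for commutative, commutative integral, and commutative idempotent residuated lattices \cite{GJKO07,Kam02}, and there are syntactic conditions on rules that suffice for interpolation \cite{AJ18,DGPT26}. Much recent work concerns semilinear varieties \cite{FS24,GU24}, among which there are noncommutative ones with the AP \cite{FMS23}. Jipsen and Santschi \cite{JS25} found a span of idempotent residuated lattices with no amalgam at all. They asked whether integral residuated lattices have the AP, and whether the existence of an amalgam is decidable for finite spans. We settle the AP for every structural variety: it holds exactly when the variety is axiomatized by commutativity and a set of equations of the forms
\begin{equation}\label{list}
x\leq x^n\qquad\text{and}\qquad x\approx x^n\qquad(n\geq 0)\tag{$\ast$}
\end{equation}
(Theorem~\ref{main}). Their first question is the case of the single axiom $x\leq1$. We then answer the second question negatively (Theorem~\ref{undec}). Both proofs rest on a gluing construction that turns amalgams into extensions of maps that need not be injective or preserve residuals.

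From now on $\V$ is a nontrivial structural variety. A \emph{rule} of $\V$ is an inequality
\[
x_1\cdots x_k\leq w_1\jn\dots\jn w_s\qquad(s\geq1)
\]
valid in $\V$, where the $x_i$ are distinct variables and the $w_j$ are possibly empty words in them. By the usual linearization \cite{GJ13}, $\V$ is axiomatized by its rules. (A joinand with a variable not occurring on the left can be deleted by giving that variable a small enough value; if all joinands were of this kind, $\V$ would be trivial.) A \emph{quantale} is a complete residuated lattice; its bounds are $\bot$ and $\top$. \emph{Morphisms} and \emph{subquantales} refer to the monoid operations and arbitrary joins, whereas embeddings and subalgebras refer to the signature of residuated lattices. Subquantales of quantales in $\V$ belong to $\V$.

We construct quantales by residuated frames \cite{GJ13}, in the following form. A \emph{translate} of a subset $Z$ of a monoid $M$ is a set $\{m: lmr\in Z\}$ with $l,r\in M$. For a family $\mathcal Z$ of subsets of $M$, the intersections of translates of members of $\mathcal Z$ form a quantale $\Qu(M,\mathcal Z)$. It is ordered by inclusion, $X\cdot Y$ is the least member containing $XY$, and $X\ld Y=\{m:Xm\subseteq Y\}$. If $[m]$ denotes the least member containing $m$, then $m\mapsto[m]$ is a monoid homomorphism and $X=\bigvee_{m\in X}[m]$.

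Call $Z\subseteq M$ \emph{closed} if, for each rule of $\V$ and all $l,r,m_1,\dots,m_k\in M$,
\[
l\,w_j(m_1,\dots,m_k)\,r\in Z\text{ for all }j\quad\Longrightarrow\quad l\,m_1\cdots m_k\,r\in Z.
\]
Closedness is preserved by intersections, translates, and preimages under monoid homomorphisms. Principal downsets of members of $\V$ are closed. Hence so is the set of words $w$ with $\V\models w\leq t$, for any term $t$. If all members of $\mathcal Z$ are closed, then $\Qu(M,\mathcal Z)\in\V$, because the rules hold for the elements $[m]$ and their left sides are linear. In particular, taking for $\mathcal Z$ the principal downsets shows that $\V$ is closed under MacNeille completions.

We begin with the positive part of the classification. Its proof is the familiar algebraic form of Maehara's method.

\begin{lemma}\label{pos}
A variety axiomatized by commutativity and equations from \eqref{list} has the superamalgamation property.
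\end{lemma}

\begin{proof}
Let $\m A\leq\m B,\m C$ be a span with $B\cap C=A$. In the monoid $B\times C$ put
\begin{align*}
Z_d&=\{(b,c): c\leq a\text{ and }ba\leq d\text{ for some }a\in A\}&&(d\in B),\\
Z_d&=\{(b,c): b\leq a\text{ and }ac\leq d\text{ for some }a\in A\}&&(d\in C).
\end{align*}
For $d\in A$ the definitions agree, as one sees by replacing the witness $a$ by $a\ld d$. Let $\m D=\Qu(B\times C,\{Z_d:d\in B\cup C\})$.

We claim that $Z_b=[b,1]$ for $b\in B$. Clearly $(b,1)\in Z_b$. Suppose that $(b_1,c_1)\in Z_b$ with witness $a_1$ and that $(b_0b,c_0)\in Z_d$ with witness $a$. Then $(b_0b_1,c_0c_1)\in Z_d$, with witness $aa_1$ if $d\in B$ and $a_1\ld a$ if $d\in C$. This proves the claim, so $b\mapsto Z_b$ is a monoid homomorphism. It preserves joins: if $(b_0b,c_0),(b_0b',c_0)\in Z_d$ have witnesses $a,a'$, then $(b_0(b\jn b'),c_0)\in Z_d$ has witness $a\mt a'$ if $d\in B$ and $a\jn a'$ if $d\in C$. Moreover, $Z_b\cap Z_{b'}=Z_{b\mt b'}$, $[b,1]\ld Z_{b'}=Z_{b\ld b'}$, and $(b,1)\in Z_{b'}$ only if $b\leq b'$. So $\m B$ embeds into $\m D$, and by symmetry so does $\m C$. For $c\in C$, the inclusion $Z_b\subseteq Z_c$ gives $(b,1)\in Z_c$, that is, $b\leq a\leq c$ for some $a\in A$. Thus $\m D$ is a commutative superamalgam.

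If $\m B$ and $\m C$ satisfy $x\leq x^n$, then so do the elements $[b,c]=Z_bZ_c$, and hence their joins. Suppose that they satisfy $x\approx x^n$, where we may assume $n\geq2$. To obtain $x^n\leq x$ in $\m D$ it suffices to show that translates of $Z_d$ are closed under $n$-fold products. Say $d\in C$, and let $(b_0b_i,c_0c_i)\in Z_d$ have witness $a_i$ for $1\leq i\leq n$. Then
\[
\textstyle b_0\prod b_i=\prod(b_0b_i)\leq\prod a_i,\qquad
c_0\prod(a_ic_i)\leq c_0\bigl(\bigvee a_ic_i\bigr)^n=c_0\bigvee a_ic_i\leq d,
\]
so $\prod a_i$ is a witness for the product.
\end{proof}

For the converse we need spans that can be built inside an arbitrary $\V$. Borrowing a term from locale theory \cite{JT84}, call a subquantale $\m A$ of $\m B$ \emph{open} if there is a map $\gamma\colon B\to A$ with
\[
\gamma(b)\leq a\iff b\leq a,\qquad\gamma(aba')=a\gamma(b)a'\qquad(a,a'\in A,\ b\in B).
\]
Then $\m A$ is a subalgebra of $\m B$ with the same bounds. Indeed, the first condition takes care of meets and $\top$, and $ab\leq a'\iff a\gamma(b)\leq a'$ and its mirror image take care of residuals. The (Artin) \emph{gluing} of a morphism $f\colon\m A\to\m Q$ is the subquantale
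\[
\Gl(f)=\{(a,q):q\leq f(a)\}
\]
of $\m A\times\m Q$. Identifying $a$ with $(a,f(a))$ makes $\m A$ open in $\Gl(f)$, with $\gamma(a,q)=a$.

The next lemma is an analogue of Maksimova's theorem that amalgamation implies superamalgamation for varieties of Heyting algebras \cite{Mak77}.

\begin{lemma}\label{super}
Suppose that $\V$ has the AP and that $\m A$ is open in $\m B,\m C\in\V$. Then this span has an amalgam in $\V$ in which $\psi_B(b)\leq\psi_C(c)$ implies $\gamma(b)\leq c$.
\end{lemma}

\begin{proof}
Consider the following quantales in $\V$, with coordinatewise joins and products:
\begin{gather*}
A'=\{(a,a')\in A^2:a'\leq a\},\qquad B'=\{(b,b')\in B^2:b'\leq b\},\\
C'=\{(c,a)\in C\times A:a\leq c\}.
\end{gather*}
Applying $\gamma$ coordinatewise shows that $\m A'$ is open in $\m B'$ and $\m C'$. Let $\m D'\in\V$ be an amalgam, with embeddings $\chi_B,\chi_C$, and let $e\leq1$ be the image of the idempotent $(1,\bot)\in A'$. The set $eD'e$ is a residuated lattice $\m D$ with unit $e$; its meets and residuals are obtained by applying $x\mapsto exe$ to those of $\m D'$. Multiplying the rules by $e$ on both sides shows that $\m D\in\V$. The same construction applied to $\m B'$ and $\m C'$ returns copies of $\m B$ and $\m C$. So $\psi_B(b)=\chi_B(b,\bot)$ and $\psi_C(c)=\chi_C(c,\bot)$ make $\m D$ an amalgam of the given span.

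Suppose that $\psi_B(b)\leq\psi_C(c)$, and let $a$ be the greatest element of $A$ below $c$. Since $(1,\bot)\ld(c,\bot)=(c,a)$ in $\m C'$, we have $\chi_B(b,b)\leq\chi_C(c,a)$. Joining with $(\top,\bot)\in A'$ gives
\[
\chi_B(\top,b)\leq\chi_C(\top,a)=\chi_B(\top,a).
\]
Hence $b\leq a$, and $\gamma(b)\leq a\leq c$.
\end{proof}

\begin{lemma}\label{transfer}
Let $\m B,\m Q\in\V$ be quantales, let $\m A$ be open in $\m B$, and let $f\colon\m A\to\m Q$ be a morphism with $f(\top)=\top$.
\begin{enumerate}
\item[\rm(a)] If the span $\m A\leq\m B,\Gl(f)$ has a (finite) amalgam in $\V$, then there are a (finite) quantale $\m P\in\V$, containing $\m Q$ as a subalgebra with the same bounds, and a $\{\jn,\cdot,1\}$-homomorphism $g\colon\m B\to\m P$ extending $f$.
\item[\rm(b)] If $\V$ has the AP, then $\m P$ and $g$ can be chosen so that
\[
q\,g(b)\,q'\leq q''\iff q\,f(\gamma(b))\,q'\leq q''\qquad(b\in B,\ q,q',q''\in Q).
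\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\m D$ be the amalgam. We suppress the embeddings and write $\top$ for the top of $\m A$. The element $o=(\top,\bot)$ of $\Gl(f)$ satisfies $\top o\top=o$. So the interval $[o,\top]$ of $\m D$ is a residuated lattice with product $xy\jn o$, unit $1\jn o$, and residuals $(x\ld y)\mt\top$ and $(y/x)\mt\top$. The map $x\mapsto x\jn o$ is a $\{\jn,\cdot,1\}$-homomorphism from $\{x\in D:x\leq\top\}$ onto this interval, which therefore lies in $\V$. The corresponding interval $\{\top\}\times Q$ of $\Gl(f)$ is a subalgebra of it, and we identify this with $\m Q$. Let $\m P$ be the MacNeille completion of $[o,\top]$ and put $g(b)=b\jn o$. This proves (a).

For (b), take $\m D$ from Lemma~\ref{super}. Then $g(b)\leq q$ iff $b\leq(\top,q)$ iff $\gamma(b)\leq(\top,q)$ iff $f(\gamma(b))\leq q$. The stated equivalence follows by residuation.
\end{proof}

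We treat the integral varieties first, using the span in Figure~\ref{fig}. Its algebras are generated as monoids by the letters $a,b$, the letters $a,b,c$, and the letters $a,b,u$, respectively. Every product of four letters is $\bot$. A product of $k\in\{2,3\}$ letters equals $a^k$, with the following exceptions. In $\m B$ it equals $a^{k-1}c$ whenever $c$ occurs in it. In $\m C$ the products $ub$, $bu$, and $u^2$ are three further elements, and $ubu=u^3=\bot$. The products are monotone and distribute over the only joins of incomparable elements, $b\jn c=a$ and $ub\jn bu=a^2$. So these are integral residuated lattices. Moreover, $\m A$ is open in both $\m B$ and $\m C$: the map $\gamma$ sends $c,ac,a^2c$ to $a,a^2,a^3$, it sends $u$ to $b$, and it sends $ub,bu,u^2$ to $a^2$. The span has no amalgam, since in an amalgam we would get
\[
a^3=uau=u(b\jn c)u=\bot\jn ucu\leq aca=a^2c<a^3.
\]

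\begin{figure}[ht]
\centering
\begin{tikzpicture}[y=0.6cm,pt/.style={circle,draw,fill=white,minimum size=4pt,inner sep=0pt}]
\begin{scope}
\draw (0,0)--(0,5);
\foreach \y/\t in {0/\bot,1/a^3,2/a^2,3/b,4/a,5/1}
  \node[pt,label=right:{$\t$}] at (0,\y) {};
\node at (0,-1) {$\m A$};
\end{scope}
\begin{scope}[xshift=3.4cm]
\draw (0,0)--(0,4)--(-0.7,5)--(0,6)--(0,7);
\draw (0,4)--(0.7,5)--(0,6);
\foreach \y/\t in {0/\bot,1/a^2c,2/a^3,3/ac,4/a^2,6/a,7/1}
  \node[pt,label=right:{$\t$}] at (0,\y) {};
\node[pt,label=left:{$b$}] at (-0.7,5) {};
\node[pt,label=right:{$c$}] at (0.7,5) {};
\node at (0,-1) {$\m B$};
\end{scope}
\begin{scope}[xshift=7.2cm]
\draw (0,0)--(0,2)--(-0.7,3)--(0,4)--(0,8);
\draw (0,2)--(0.7,3)--(0,4);
\foreach \y/\t in {1/a^3,2/u^2,4/a^2,5/u,6/b,7/a,8/1}
  \node[pt,label=right:{$\t$}] at (0,\y) {};
\node[pt,label=right:{$\bot=ubu$}] at (0,0) {};
\node[pt,label=left:{$ub$}] at (-0.7,3) {};
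\node[pt,label=right:{$bu$}] at (0.7,3) {};
\node at (0,-1) {$\m C$};
\end{scope}
\end{tikzpicture}
\caption{The span used in Lemma~\ref{integral}.}
\label{fig}
\end{figure}

\begin{lemma}\label{integral}
If $\V$ is integral and has the AP, then $\V$ is axiomatized by commutativity and $x\leq1$, possibly together with $x\leq x^2$.
\end{lemma}

\begin{proof}
Let $\m B,\m Q\in\V$ be quantales with $b\neq\bot$ in $\m B$ and $qq'\neq\bot$ in $\m Q$. The subquantale $\{\bot,1\}$ is open in $\m B$. So Lemma~\ref{transfer} yields a quantale $\m P\geq\m Q$ in $\V$ and a map $g\colon\m B\to\m P$, preserving products and $\bot$, with $q\,g(b)\,q'\neq\bot$. In other words, we can insert a copy of one nonzero product at any place of another, and the result is nonzero. Note also that for any word $z$ the closed set $Z=\{w:\V\models w\leq z\}$ is an ideal of the free monoid $X^*$. So in $\Qu(X^*,\{Z\})$ we have $[w]=\bot$ iff $\V\models w\leq z$.

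Assume that $\V$ is not commutative. Then some quantale in $\V$ has elements $r,s$ with $rs\neq\bot=sr$, and $t=rs$ satisfies $t^2=\bot$. Repeated insertion gives a quantale in $\V$ with elements such that $s_ir_i=t_i^2=\bot$ for $i=1,2,3$ and
\[
(t_1r_3r_1)(s_1t_2r_2)(s_2s_3t_3)\neq\bot.
\]
Call the three factors $p_1,p_2,p_3$. By integrality, $p_jp_i=\bot$ whenever $j\geq i$. Now take a rule of $\V$ and choose at most three of its variables. Substitute $p_1,p_2,\dots$ for these, in order, and $1$ for the others. The left side is not $\bot$, so in some $w_j$ the chosen variables occur at most once each and in their original order. Hence the rule holds in every integral residuated lattice whenever at most three variables take values other than $1$. In the algebras of Figure~\ref{fig}, all other assignments make the left side $\bot$. So these algebras lie in $\V$, contradicting the AP.

Thus $\V$ is commutative. If it satisfies $x\leq x^2$, we are done, since commutativity, $x\leq1$, and $x\leq x^2$ imply $x_1\cdots x_k\leq w_1$ for every rule. Otherwise some quantale in $\V$ has an element $t\neq\bot$ with $t^2=\bot$. For every $k$, insertion gives elements with $t_1\cdots t_k\neq\bot=t_i^2$. So every rule has a joinand with no repeated variable, and follows from commutativity and $x\leq1$.
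\end{proof}

Suppose now that $\V$ is not integral. Then every variable of a rule occurs on its right side, as otherwise substituting $1$ for the other variables gives $x\leq1$. This has two consequences. First, in a commutative idempotent monoid the element $lm_1\cdots m_kr$ is the product of the elements $lw_j(m_1,\dots,m_k)r$. So all subsemigroups of such a monoid are closed, and $\V$ contains all commutative idempotent residuated lattices. Second, a closed subset of a monoid $M$ remains closed in the monoid $M^\infty$ obtained by adjoining an absorbing element $\infty$.

The next lemma converts closed sets into algebras in which we can test the rules of $\V$.

\begin{lemma}\label{realize}
Let $\V$ be non-integral with the AP, and let $N,Y$ be monoids. Let $W$ be a closed submonoid of $N$ such that $uv,w\in W$ implies $uwv\in W$, for all $u,v,w\in N$. Let $Z$ be a closed subset of the monoid $W\times Y$ whose sections $Z_y=\{w:(w,y)\in Z\}$ are closed in $N$. Then there are an extension $\m P\in\V$ of $\m Q=\Qu((W\times Y)^\infty,\{Z\})$ and a monoid homomorphism $h\colon N\to P$ such that, whenever $uv,w\in W$ and $y\in Y$,
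\[
h(u)\,[w,1]\,h(v)\,[1,y]\leq Z\iff(uwv,y)\in Z.
\]
\end{lemma}

\begin{proof}
Let $\m F=\Qu(N^\infty,\mathcal Z)\in\V$, where $\mathcal Z$ consists of all closed subsets of $N$. Its elements are these sets and $\top=N^\infty$. We have $\bot=\emptyset$, there are no zero divisors, and $\top X=X\top=\top$ for $X\neq\bot$. The members of $\mathcal Z$ contained in $W$, together with $\top$, form a subquantale $\m A$.

We first construct an open extension of $\m A$. Let $M$ be the free product of the monoids $N$ and $A$. Define homomorphisms $\pi\colon M\to N$ and $\sigma\colon M\to F$ by $\pi(u)=u$, $\sigma(u)=[u]$ for $u\in N$, and $\pi(a)=1$, $\sigma(a)=a$ for $a\in A$. Put
\[
E(m)=\begin{cases}\sigma(m)&\text{if }\pi(m)\in W,\\ \top\sigma(m)&\text{otherwise.}\end{cases}
\]
The hypothesis on $W$ ensures that $E(m)\in A$. Clearly $E(a)=a$, $E(ama')=aE(m)a'$, and each map $a\mapsto E(lar)$ preserves all joins. Moreover,
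\begin{equation}\label{sub}
E(lmr)\leq E(lE(m)r).\tag{$\ast\ast$}
\end{equation}
Indeed, if $\pi(lr),\pi(m)\in W$, then both sides equal $\sigma(lmr)$, and otherwise the right side is $\top\sigma(lmr)$. For each rule we also have
\[
\textstyle E(lm_1\cdots m_kr)\leq\bigvee_jE(lw_jr),\qquad\text{where }w_j=w_j(m_1,\dots,m_k).
\]
If all $\pi(lw_jr)$ lie in $W$, this holds since $W$ is closed and $\m F\in\V$. If not, then the right side is $\top$ unless $\sigma$ sends one of $l,r,m_1,\dots,m_k$ to $\bot$, and in that case the left side is $\bot$.

So the sets $\{m:E(m)\leq a\}$, $a\in A$, are closed in $M$ and define a quantale $\m B\in\V$. In $\m B$ we have $[m]\leq\bigvee_i[m_i]$ iff $E(lmr)\leq\bigvee_iE(lm_ir)$ for all $l,r$. Hence $a\mapsto[a]$ is a morphism, and by \eqref{sub}, $[m]\leq[a]$ iff $E(m)\leq a$. It follows that this morphism is injective and that its image is open, where $\gamma(X)=\bigvee_{m\in X}E(m)$ and thus $\gamma([m])=E(m)$.

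Next, $\m Q\in\V$ and the top of $\m Q$ is $[\infty]$. Define $f\colon\m A\to\m Q$ by $f(\top)=\top$ and $f(a)=\bigvee_{w\in a}[w,1]$ for $a\subseteq W$. For every translate $X$ of $Z$, the set $\{w\in W:(w,1)\in X\}$ is empty or is the intersection of $W$ with a translate of some $Z_y$. So it is closed in $N$. Consequently, if $a$ is the closure in $N$ of a set $S\subseteq W$, then $f(a)=\bigvee_{w\in S}[w,1]$. This shows that $f$ is a morphism.

Take $\m P$ and $g$ from Lemma~\ref{transfer}(b), and put $h(u)=g([u])$. Let $a\in A$ be the closure of $\{w\}$. Then $h(u)[w,1]h(v)=g([uav])$ and $f(\gamma([uav]))=[uwv,1]$, which gives the result.
\end{proof}

\begin{lemma}\label{aperiodic}
If $\V$ has the AP and satisfies no inequality $x^{n+1}\leq x$ with $n\geq1$, then $\V$ is axiomatized by commutativity and inequalities of the form $x\leq x^n$.
\end{lemma}

\begin{proof}
The variety is not integral, since $x^2\leq x$ fails. We claim that $\{1\}$ is closed in $\langle\N,+,0\rangle$. Suppose that all premises $l+w_j(m_1,\dots,m_k)+r$ equal $1$. If $l+r=1$, then all $m_i$ are $0$. If $l+r=0$, then $d=\sum m_i\geq1$, and substituting $x^{m_i}$ for $x_i$ gives $\V\models x^d\leq x$; so $d=1$. In both cases the conclusion equals $1$.

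Assume that $\V$ is not commutative. Let $N=\{u,a,v\}^*$, let $W$ consist of the words that contain both or neither of $u$ and $v$, and let $Y$ be trivial. The set $W$ is closed, being the preimage of a subsemigroup of the semilattice of sets of letters. By the claim, the words $w$ that contain each letter exactly once and satisfy $\V\models w\leq uav$ form a closed subset $Z$ of $N$. In fact $Z=\{uav\}$, since for any other permutation $w$, substituting $1$ for a suitable letter in $w\leq uav$ yields commutativity. Apply Lemma~\ref{realize}. There are no $l,r\in W$ with $lar=uav$, so $[a]=\top\geq1$ in $\m Q$. Hence
\[
h(u)h(v)\leq h(u)[a]h(v)\leq Z,
\]
and $uv\in Z$, a contradiction.

So $\V$ is commutative. We show next that the union of closed subsets $Z_1,Z_2$ of a monoid $Y$ is closed. Let $N=\N\times Y$, let $W$ consist of the identity of $N$ and all $(i,w)$ with $i\geq1$, and put
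\[
Z=\{((1,w),y):w\in Z_1\text{ or }y\in Z_2\}.
\]
We only need the case where $Y$ is a free monoid. Then $W$ is the preimage of a subsemigroup of $\{0,1\}^2$, under the map recording which coordinates differ from the identity, so it is closed. The sections of $Z$ are $\{1\}\times Z_1$ or $\{1\}\times Y$, which are closed in $N$. To see that $Z$ is closed in $W\times Y$, suppose that the premises of an instance of a rule lie in $Z$. By the claim, the $\N$-coordinate of the conclusion is $1$. So exactly one of $l,m_1,\dots,m_k,r$ has a non-identity $W$-component $(1,w)$, and this is the $W$-component of the conclusion and of every premise. If $w\in Z_1$, we are done, and otherwise we use that $Z_2$ is closed.

Apply Lemma~\ref{realize}, writing $\varepsilon$ for the empty word. Put $\beta=h(1,\varepsilon)$ and $\theta(y)=h(0,y)[(0,\varepsilon),y]$. As $\m P$ is commutative, $\theta\colon Y\to P$ is a monoid homomorphism. Since
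\[
\theta(y)\leq\beta\ld Z\iff y\in Z_1\cup Z_2,
\]
the set $Z_1\cup Z_2$ is closed.

Given a rule of $\V$, the set $\bigcup_j\{w:\V\models w\leq w_j\}$ of words is therefore closed, so it contains $x_1\cdots x_k$. Thus the rule follows from a valid inequality $x_1\cdots x_k\leq x_1^{n_1}\cdots x_k^{n_k}$ and commutativity. This inequality is equivalent to the conjunction of the inequalities $x\leq x^{n_i}$.
\end{proof}

\begin{lemma}\label{periodic}
Let $\V$ be non-integral with the AP, and suppose that $n\geq1$ is least with $\V\models x^{n+1}\leq x$. Then $\V$ is axiomatized by commutativity and $x\approx x^{n+1}$.
\end{lemma}

\begin{proof}
\emph{Step 1: idempotents commute.} We first show that $\top$ is central in every quantale $\m Q\in\V$, adapting the proof of \cite[Theorem~1]{JS25}. That proof uses a commutative idempotent residuated lattice whose lattice reduct has the elements $\bot$, $\top$, and three atoms $1,c,d$, and in which $c\top=c$, $d\top=d$, and $cd=\bot$. This algebra lies in $\V$, and $\{\bot,1,\top\}$ is open in it. By Lemma~\ref{transfer} we can map it into an extension of $\m Q$ so that $\jn,\cdot,1$, and the bounds are preserved. For $q\in Q$ we then have $cqd\leq c\top d=\bot$, whence $\top qd=(1\jn c)qd=qd$. Similarly $\top qc=qc$, and taking the join gives $\top q\top=q\top$. By symmetry $\top q\top=\top q$.

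Let $e,e'$ be idempotents of a quantale in $\V$ and put $t=1\jn e\jn e'$. Since $t^2\leq t^{n+1}\leq t$, this is the top of the subquantale generated by $e$ and $e'$, so it commutes with both. Hence $ee'\leq e\jn e'e$ and $ee'\leq e'\jn e'e$. These yield $e'ee'\leq e'e$ and $ee'e\leq e'e$, so $te'et=e'e$.

Assume that $ee'\not\leq e'e$, and let $Z$ be the closed set of words $w(x,y)$ with $w(e,e')\leq e'e$. It contains all words with a factor $yx$. It contains no word $w=x^iy^j$, since $e\,w(e,e')\,e'=ee'$. Inserting letters into a word of $Z$ therefore gives a word of $Z$. So $\Qu(\{x,y\}^*,\{Z\})$ is a noncommutative integral member of $\V$. However, the integral members of $\V$ form a structural variety with the AP, since an amalgam of integral algebras can be replaced by its negative cone $\{x:x\leq1\}$. This contradicts Lemma~\ref{integral}. By symmetry, $ee'=e'e$.

\emph{Step 2: $\V\models x\approx x^{n+1}$.} Assume not. The closed set
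\[
T_0=\{j\in\N:\V\models x^j\leq x^{n+1}\}
\]
contains $n+1$ but not $1$, and it contains $j+n$ whenever it contains $j\geq1$. So there is a greatest $i\geq1$ with $i\notin T_0$ and $i+n\in T_0$. The translate $T=\{j:j+i-1\in T_0\}$ satisfies
\[
1\notin T,\qquad n+1\in T,\qquad j\in T\iff j+n\in T\quad(j\geq2).
\]
Let $K$ be the quotient of $\N$ that identifies $j$ with $j+n$ for all $j\geq2$. Then $T$ is the preimage of a closed subset of $K$.

Let $Y$ be the monoid of subsets of $\{1,2\}$ under union, and let $N=\N\times Y$. Let $W$ consist of $(0,\emptyset)$ and all $(j,S)$ with $j\geq1$ and $S\neq\emptyset$. As in Lemma~\ref{aperiodic}, $W$ is closed. Define $\delta\colon W\to\N$ by $\delta(j,S)=j+n$ if $|S|=1$, and $\delta(j,S)=j$ otherwise. It induces a homomorphism $W\to K$, because for non-identity $w,w'$ the numbers $\delta(ww')$ and $\delta(w)+\delta(w')$ are at least $2$ and congruent modulo $n$. Since the pairs $(S,S)$ with $S\neq\emptyset$ form a subsemigroup of $Y^2$, the set
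\[
Z=\{((j,S),S):j\geq1,\ S\neq\emptyset,\ \delta(j,S)\in T\}
\]
is closed in $W\times Y$. Its nonempty sections have the form $(T'\setminus\{0\})\times\{S\}$ for a translate $T'$ of $T$. They are closed in $N$, since $\N\setminus\{0\}$ and $\{S\}$ are closed.

Apply Lemma~\ref{realize}, and put $\beta=h(1,\emptyset)$, $b_i=h(0,\{i\})$, and $c_i=[(0,\emptyset),\{i\}]$ for $i=1,2$. The elements $b_i,c_i$ are idempotent, so they commute by Step~1. As $n+1\in T$, we have $\beta b_ic_i\leq Z$. Hence
\[
\beta b_1b_2c_1c_2=\beta(b_1c_1)^n(b_2c_2)\leq\beta(b_1c_1\jn b_2c_2)^{n+1}\leq\beta(b_1c_1\jn b_2c_2)\leq Z.
\]
This says that $1\in T$, a contradiction.

\emph{Step 3: $\V$ is commutative.} By Steps 1 and 2, the monoid reducts of members of $\V$ are completely regular with commuting idempotents. So their idempotents are central \cite[Theorem~4.2.1]{How95}. Let $G$ be a subgroup of such a monoid, with identity $e$. If $x\in G$ and $x\leq e$, then $e=x^n\leq x$. So $\{e\}=\{x\in G:x\leq e\}$, and this set is closed in $G$.

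Assume that $xy\neq yx$ in some member of $\V$. With $e=x^ny^n$, the elements $g=ex$ and $a=ey$ lie in a subgroup $G$ and do not commute. Let $H$ be the cyclic group generated by $a$, and let $\Delta$ be the diagonal of $H^2$. Each of $\Delta$, $N_1=H\times\{e\}$, and $N_2=\{e\}\times H$ is the kernel of a homomorphism $H^2\to H$, hence closed. So
\[
\m B=\Qu(G^\infty,\{\{e\},G\})\qquad\text{and}\qquad\m C=\Qu(H^2,\{\Delta,N_1,N_2\})
\]
lie in $\V$. Apart from the bounds, $\m B$ consists of $G$ and its singletons, and $\m C$ consists of the singletons and the cosets of $\Delta,N_1,N_2$. We identify singletons with their elements. The set $H\cup\{\bot,G,\top\}$ is a subalgebra of $\m B$, and it embeds into $\m C$ by $z\mapsto(z,z)$ and $G\mapsto\Delta$, with the bounds preserved. In an amalgam $\m D\in\V$ we have $a=a_1a_2$, where $a_1=(a,e)$ and $a_2=(e,a)$. Put $z_i=ga_ig^{-1}a_i^{-1}$. Since $g,g^{-1}\leq G=\Delta$, and since the idempotent $N_i$ is central in $\m D$,
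\[
z_i\leq\Delta a_i\Delta a_i^{-1}=\Delta\qquad\text{and}\qquad z_i\leq gN_ig^{-1}N_i=N_i.
\]
So $z_i\leq\Delta\mt N_i=1$, and $z_i=1$ as $z_i$ is invertible. Thus $g$ commutes with $a_1$ and $a_2$, and hence with $a$, a contradiction.

\emph{Step 4: there are no further axioms.} By the minimality of $n$, a free generator in $\V$ generates a cyclic group of order $n$. So $\{0\}$ is closed in $\mathbb Z_n$, as in Step~3. Every quotient of $\mathbb Z_n^k$ embeds into a power of $\mathbb Z_n$, so every coset of a subgroup of $\mathbb Z_n^k$ is closed. Take a rule of $\V$, and let $v_j\in\mathbb Z_n^k$ be the vector of exponents of $w_j$. Then $(1,\dots,1)$ lies in the least coset containing all $v_j$. So it equals $\sum\lambda_jv_j$ for some positive integers $\lambda_j$ whose sum $\lambda$ is congruent to $1$ modulo $n$. As every variable occurs in some $w_j$, commutativity and $x\approx x^{n+1}$ imply
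\[
\textstyle x_1\cdots x_k=\prod_jw_j^{\lambda_j}\leq\bigl(\bigvee_jw_j\bigr)^{\lambda}=\bigvee_jw_j.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
For a structural variety of residuated lattices the following are equivalent.
\begin{enumerate}
\item[\rm(1)] It has the amalgamation property.
\item[\rm(2)] It has the superamalgamation property.
\item[\rm(3)] It is axiomatized by $xy\approx yx$ and a set of equations of the forms $x\leq x^n$ and $x\approx x^n$, where $n\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{pos} shows that (3) implies (2), and (2) clearly implies (1). Assume (1). The trivial variety is defined by $x\approx x^0$. A nontrivial one is covered by Lemma~\ref{integral} if it is integral, and by Lemma~\ref{aperiodic} or Lemma~\ref{periodic} if it is not.
\end{proof}

The algebraic semantics of FL has an extra constant $0$ that is subject to no axioms. This does not affect (super)amalgamation, since $0$ belongs to the common subalgebra of any span and may be chosen to be $1$. For axiomatic extensions of FL with exchange, $\mathrm{FL_e}$, deductive interpolation is equivalent to the AP, and Craig interpolation is equivalent to the superamalgamation property \cite{KO10}. We obtain the following.

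\begin{corollary}
An extension of $\mathrm{FL_e}$ by simple structural rules has Craig interpolation iff it has deductive interpolation iff it can be axiomatized over $\mathrm{FL_e}$ by formulas of the forms $p\to p^n$ and $p\leftrightarrow p^n$, where $n\geq0$.
\end{corollary}

\begin{remark}
Theorem~\ref{main} and the corollary remain true when $0$ is required to be the least element, so they also apply over $\mathrm{FL_{ew}}$. Indeed, every span to which we applied the AP preserves $\bot$. Conversely, if the span in Lemma~\ref{pos} preserves $\bot$, then $(\bot,1)$ lies in every translate of every $Z_d$, with witness $\bot\ld\bot$ or $\bot$. So $Z_\bot$ is the least element of the amalgam.
\end{remark}

The three-element integral chain $\bot=t^2<t<1$ refutes $x\leq x^n$ for $n\geq2$ and $x\approx x^n$ for $n\neq1$. Hence only two structural varieties that contain it have the AP, namely those of commutative and of commutative integral residuated lattices. For instance, both kinds of interpolation fail for $\mathrm{FL_e}$ with mingle and for the $k$-potent extensions of $\mathrm{FL_{ew}}$ with $k\geq2$. Table~\ref{tab} lists the outcome for the most studied equations. The entries in bold are obtained from Theorem~\ref{main}.

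\begin{table}[ht]
\centering
\caption{Amalgamation in some structural varieties}\label{tab}
\medskip
\begin{tabular}{lcc}\toprule
Equations&AP&AP with commutativity\\\midrule
none&no\textsuperscript{\cite{JS25}}&yes\textsuperscript{\cite{GJKO07}}\\
$x\leq1$&\textbf{no}&yes\textsuperscript{\cite{GJKO07}}\\
$x\leq x^2$&no\textsuperscript{\cite{JS25}}&yes\textsuperscript{\cite{GJKO07}}\\
$x\approx x^2$&no\textsuperscript{\cite{JS25}}&yes\textsuperscript{\cite{Kam02}}\\
$x\leq x^n$, or $x\approx x^n$ \ ($n\geq3$)&no\textsuperscript{\cite{JS25}}&\textbf{yes}\\
$x^k\leq x^n$ \ ($k\geq2$, $n\geq1$, $k\neq n$)&no\textsuperscript{\cite{JS25}}&\textbf{no}\\
$x\leq1$ and $x^k\approx x^{k+1}$ \ ($k\geq2$)&\textbf{no}&\textbf{no}\\
\bottomrule
\end{tabular}
\end{table}

We turn to the decision problem. Jackson \cite{Jac00} and Sapir \cite{Sap00} proved that the existence of an amalgam is undecidable for spans of finite semigroups. As in the semigroup setting, we encode partial groups by means of matrix units. The new difficulty is that the maps of the span must preserve meets and residuals, and gluing removes it.

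\begin{theorem}\label{undec}
It is undecidable whether a span of finite residuated lattices has an amalgam in the class of residuated lattices. It is also undecidable whether it has a finite amalgam.
\end{theorem}

\begin{proof}
By a \emph{table} we mean finite sets $X\subseteq X'$ with a surjective, cancellative multiplication $X\times X\to X'$ that has an identity $e\in X$, such that every $x\in X$ has a two-sided inverse in $X$. The table \emph{embeds} into a group $G$ if there is an injection $\rho\colon X'\to G$ with $\rho(xy)=\rho(x)\rho(y)$ for $x,y\in X$. By Evans's argument \cite{Eva53}, it is undecidable whether a table embeds into a (finite) group. Indeed, an existential sentence with $k$ subterms holds in some (finite) group iff it is witnessed inside $X$ in one of the finitely many tables with $|X|\leq2k+1$ that embed into a (finite) group. But the universal theories of groups and of finite groups are undecidable, by the theorems of Novikov and Boone \cite{Boo59} and of Slobodskoi \cite{Slo81}.

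For a set $S$, let $S^\flat$ be the lattice obtained by adding $\bot$ and $\top$ to the antichain $S$. Given a table, put
\[
S_{ii}=\{e\},\qquad S_{12}=S_{23}=X,\qquad S_{13}=X',\qquad S_{ij}=\emptyset\quad(i>j),
\]
for $i,j\in\{1,2,3\}$. We have products $S_{ij}\times S_{jk}\to S_{ik}$, where $e\in S_{ii}$ acts as the identity. Extend them to the lattices $S_{ij}^\flat$ by letting a product be $\bot$ if a factor is $\bot$, and otherwise $\top$ if a factor is $\top$. By cancellativity, they distribute over joins. They are associative, since any three composable factors other than $\bot,\top$ include one from some $S_{ii}$. So the $3\times3$ matrices with $(i,j)$-entry in $S_{ij}^\flat$ form a finite quantale $\m B$.

The matrices in $B$ with all entries in $\{\bot,e,\top\}$ form an open subquantale $\m A$, where $\gamma$ replaces every other entry by $\top$. Let $\m Q$ be the quantale of all $3\times3$ matrices over $\{e\}^\flat$, and let $f\colon\m A\to\m Q$ be the inclusion, which is a morphism preserving $\top$. The finite span $\m A\leq\m B,\Gl(f)$ is computable from the table. We show that it has a (finite) amalgam iff the table embeds into a (finite) group.

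Suppose that the table embeds into $G$, and let $\m P$ be the quantale of all $3\times3$ matrices over $G^\flat$. Then $\m Q$ is open in $\m P$, with $\gamma$ defined as before, and $\rho$ induces a morphism $g\colon\m B\to\m P$ extending $f$. Now $\m B$ is open in $\Gl(g)$. So is $\Gl(f)$, by the map $(b,p)\mapsto(\gamma(b),\gamma(p))$; note that $p\leq g(b)\leq f(\gamma(b))$ implies $\gamma(p)\leq f(\gamma(b))$. Both embeddings send $a\in A$ to $(a,f(a))$. So $\Gl(g)$ is an amalgam, and it is finite if $G$ is.

Conversely, suppose that there is a (finite) amalgam. Take a (finite) $\m P\geq\m Q$ and $g\colon\m B\to\m P$ from Lemma~\ref{transfer}(a). Write $x_{ij}$ for the matrix with $(i,j)$-entry $x$ and all other entries $\bot$. For $x\in X'$ put $\rho(x)=g(x_{13})e_{31}$. This is an element of the monoid $e_{11}Pe_{11}$, and $\rho(e)=e_{11}$. For $x,y\in X$,
\begin{align*}
g(x_{12})&=g(x_{12})e_{23}e_{32}=g(x_{13})e_{32}=\rho(x)e_{12},\\
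g(y_{23})&=e_{21}e_{12}g(y_{23})=e_{21}g(y_{13}).
\end{align*}
Hence $\rho(xy)=g(x_{12})g(y_{23})e_{31}=\rho(x)\rho(y)$. Since the elements of $X$ have inverses and $X'=XX$, the map $\rho$ takes values in the group of units of $e_{11}Pe_{11}$. Finally, for distinct $x,y\in X'$ we have $\rho(x)\jn\rho(y)=\top_{13}e_{31}=\top_{11}$. This is an idempotent different from $e_{11}$, so it is not a unit. Therefore $\rho(x)\neq\rho(y)$, and the table embeds into a (finite) group.
\end{proof}

The constructions in Lemmas~\ref{super} and~\ref{transfer} do not respect an involution, so the following question is not answered here.

\begin{problem}
Which varieties of involutive residuated lattices defined by $\{\jn,\cdot,1\}$-equations have the amalgamation property?
\end{problem}

Theorem~\ref{main} lists the structural varieties with the AP, but it does not give a procedure for recognizing them from an arbitrary axiomatization.

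\begin{problem}
Is it decidable whether a finite set of $\{\jn,\cdot,1\}$-equations defines a variety of residuated lattices with the amalgamation property?
\end{problem}

\end{document}
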